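# Distances in quadrangulations with a boundary, by erasing one edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the exact formulas of Bouttier and Guitter for the bulk-boundary and boundary-boundary correlators of quadrangulations with a boundary. The combinatorial step consists in erasing a boundary edge next to a local maximum of the distance to the origin, which changes no distance to the origin. The formulas then follow by integrating a polynomial and iterating one division. The proof uses no coding by trees, no cutting along geodesics and no determinant, and the two-point function of quadrangulations comes out as a consequence. Self-avoiding boundaries are treated by substitution.

## 1. Introduction

The oldest way of counting planar maps, due to Tutte [1], is to erase a boundary edge and examine what is left. It is poorly suited to distances, since erasing an edge may lengthen shortest paths. Exact results on distances have therefore relied mostly on codings by labeled trees [2,3]. The first of these results was the two-point function of quadrangulations, obtained in Ref. [4] by guessing and checking the solution $R_j$ of a nonlinear recursion.

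In Ref. [5], Bouttier and Guitter computed the bulk-boundary and boundary-boundary correlators of quadrangulations with a boundary. Both derive from a "master formula" for a series $W_d$, whose proof has three layers. The mobile bijection of Ref. [3] turns maps into sequences of trees. The formula of Ref. [4] counts these trees. A second ansatz then solves a recursion for $W_d$ with coefficients $R_j$.

Later work removed the guessing by other means. In Ref. [6], the same authors recover the $R_j$ from the continued fraction expansion of $W_0$, by evaluating Hankel determinants. They also show how to replace mobiles by slices, which are pieces of maps cut out along leftmost geodesics. Guitter [7] obtains the $R_j$ from a further decomposition of slices along a dividing line.

Here we observe that Tutte's operation is enough, provided that the edge is well chosen. Record the distances to the origin along the boundary. At a local maximum of this sequence, both boundary edges lead towards the origin, so one of them is superfluous. Erasing it gives a linear equation, which is solved by a product. This takes the place of the bijection. We then follow the idea of Ref. [6] and start from $W_0$, but we expand the continued fraction one step at a time. Each step reproduces the same rational form, which takes the place of both guesses, or of the determinants.

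Tutte equations refined by distances also appear in recent work of Budd [8]. He records the whole boundary metric and tracks how it changes when an edge is erased. In our setting there is no change to track.

Section 2 states the results. Section 3 expresses the correlators as sums over walks, and Section 4 evaluates these sums, which completes the proof for generic boundaries. Section 5 treats self-avoiding boundaries and Section 6 contains some final comments. The scaling limits of Ref. [5] are computed there from the exact formulas, and we do not revisit them.

## 2. Main results

### 2.1. Definitions

A *quadrangulation with a boundary* is a planar map with a distinguished *external* face, all other faces having degree 4. Its *area* $n$ is the number of inner faces and its *perimeter* $2p$ is the degree of the external face. It is bipartite, with $2n+p$ edges and, by Euler's relation, $n+p+1$ vertices. The *contour* is the counterclockwise tour of the corners of the external face. It may visit a vertex several times.

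The map is *pointed* if it has a marked vertex, the *origin*. It is *rooted* if a corner of the contour is marked or, equivalently, the boundary edge which leaves that corner. The map reduced to one vertex has $n=p=0$ and one corner.

With a weight $g^nz^p$ per map, we consider three formal power series.

- For $d\ge0$, $W_d$ counts pointed rooted maps whose origin is at distance at most $d$ from the boundary, and whose root is one of the corners of the contour closest to the origin. In particular, $W_0$ counts rooted maps.
- For $d\ge0$, the *bulk-boundary correlator* $G_d$ counts pointed maps with $p\ge1$ whose origin is at distance exactly $d$ from the boundary. Each weight is divided by the number of symmetries of the pointed map.
- For $d\ge1$, the *boundary-boundary correlator* $T_d$ counts maps with a first and a second root at distance $d$ from each other.

### 2.2. Exact formulas

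Let $R$, $W$ and $x$ be the power series defined by

$$R=1+3gR^2,\qquad W=1+zRW^2,\qquad x=gR^2(1+x+x^2), \tag{2.1}$$

and set

$$a=gR^2,\qquad w=W-1,\qquad f_d=x\,\frac{1-x^d}{1-x^{d+2}}. \tag{2.2}$$

Note that $R=1+3a$, $f_0=0$ and $f_1=a$. The main theorem of Ref. [5] consists of the identities

$$W_d=W\,\frac{1-wf_{d+1}}{1-wf_d}, \tag{2.3}$$

$$G_d=\log\frac{W_d}{W_{d-1}}\qquad(\text{with }W_{-1}=1), \tag{2.4}$$

$$T_d=W^2w^df_1\left(\frac1{f_{d+1}}-2w+f_{d+1}w^2\right). \tag{2.5}$$

They have a counterpart for *self-avoiding* boundaries, whose contour is a simple cycle. Define $\tilde W_d$ and $\tilde G_d$ as above for such maps, with a weight $g^nZ^p$. As in Ref. [5], we also admit the single edge, and the vertex map contributes 1 to $\tilde W_d$. Let $\tilde w=\tilde W-1$ be the series solving $\tilde w=ZR/(1-a\tilde w)^2$. Then

$$\tilde W_0=\tilde W(1-a\tilde w),\qquad \tilde W_d=\frac{\tilde W}{\tilde W_0}\,\frac{1-\tilde wf_{d+1}}{1-\tilde wf_d}+\tilde W_0-1, \tag{2.6}$$

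$$\tilde G_0=\tilde W_0-1,\qquad \tilde G_d=\log\frac{\tilde W_d-\tilde W_0+1}{\tilde W_{d-1}-\tilde W_0+1}\quad(d\ge1). \tag{2.7}$$

We prove all of these without using any earlier enumeration of maps.

## 3. Quadrangulations with a boundary: combinatorics

### 3.1. Erasing an edge

We use the standard local description of distances. A *labeled map* is a rooted quadrangulation with a boundary whose vertices carry labels $\ell(v)\in\{0,1,2,\dots\}$ such that:

1. adjacent labels differ by exactly 1;
2. exactly one vertex $o$ has no neighbor with a smaller label.

Following decreasing labels from $v$ leads to $o$ in $\ell(v)-\ell(o)$ steps, and by the first condition no path is shorter. Hence $\ell(v)=\ell(o)+\operatorname{dist}(o,v)$. Conversely, any such function satisfies both conditions, since the map is bipartite. A labeled map is thus a pointed rooted map together with a choice of $\ell(o)\ge0$.

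Read along the contour from the root, the labels form a closed walk $\gamma=(\gamma_0,\dots,\gamma_{2p})$ with steps $U=+1$ and $D=-1$. Let $Q(\gamma)$ count the labeled maps with walk $\gamma$, with a weight $g$ per inner face. Define series $R_j$, order by order in $g$, by

$$R_j=0\quad(j\le0),\qquad R_j=1+gR_j(R_{j-1}+R_j+R_{j+1})\quad(j\ge1). \tag{3.1}$$

We claim that, *for every closed walk with $\gamma_0\ge0$,*

$$Q(\gamma)=\prod_{\text{descents }j\to j-1\text{ of }\gamma}R_j. \tag{3.2}$$

Both sides equal 1 if $\gamma$ has length zero, and both vanish if $\gamma$ visits $-1$. Otherwise, as both sides are invariant under cyclic shifts, we may start $\gamma$ one step before a maximum $j\ge1$. Writing walks from $j-1$ as words, we then have $\gamma=UD\beta$.

Take a labeled map with this walk. Let $e$ and $e'$ be the edges traversed by the first two steps, and let $v$ be the vertex, labeled $j$, between these steps.

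*Case $e=e'$.* Then $v$ is a leaf. Removing it leaves a labeled map with walk $\beta$. Conversely, such a leaf can be added in the root corner of any labeled map with walk $\beta$.

*Case $e\ne e'$.* Erase $e'$. Only $v$ loses an edge towards a smaller label, and it still has $e$. So every vertex can still descend to $o$, and we obtain a connected labeled map, whose contour we still start with $e$. In particular $e'$ was not a bridge, so it had an inner face on its other side. In the contour, the step along $e'$ is replaced by the three other sides of that face. Their labels form a walk $\pi$ from $j$ to $j-1$, namely $UDD$, $DUD$ or $DDU$.

Conversely, take any labeled map with walk $U\pi\beta$. In the external face, join the corners at the two ends of $\pi$ by an edge which closes a quadrangle with $\pi$. This edge joins labels $j$ and $j-1$, and its upper end already had a smaller neighbor. Both conditions are therefore preserved, and we have inverted the erasure.

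The two cases give the linear equation

$$Q(UD\beta)=Q(\beta)+g\,\big[Q(UUDD\beta)+Q(UDUD\beta)+Q(UDDU\beta)\big]. \tag{3.3}$$

The product in (3.2) obeys the same equation. Indeed, apart from the common factor contributed by $\beta$, the equation for the product reads $R_j=1+g(R_{j+1}R_j+R_j^2+R_jR_{j-1})$, which is (3.1). Equation (3.3) expresses the coefficient of $g^n$ for a walk of length $2p$ through coefficients for which $2n+p$ is smaller by one. So (3.2) follows by induction on $2n+p$.

### 3.2. Basic generating functions

We now give each descent $j\to j-1$ the weight $zR_j$. The three decompositions of walks below are those of Ref. [5].

A pointed map can be labeled so that the minimum along its contour is $d$ if and only if its origin is at distance at most $d$ from the boundary. This labeling is then unique. By (3.2), $W_d$ is thus the total weight of the walks from $d$ to $d$ which stay at or above $d$. Cutting such a walk at its returns to $d$ gives a sequence of arches, each of total weight $zR_{d+1}W_{d+1}$. Hence

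$$W_d=\frac1{1-zR_{d+1}W_{d+1}}. \tag{3.4}$$

Next, consider a pointed map with $p\ge1$, having $k$ closest corners and $m$ symmetries. A symmetry which fixes a corner is trivial, so there are $k/m$ distinct ways of rooting the map at a closest corner. Each of them gives a walk with $k$ arches. Dividing the weights by $k$, we get

$$G_0+\dots+G_d=\sum_{k\ge1}\frac{(zR_{d+1}W_{d+1})^k}{k}=\log W_d,$$

which proves (2.4).

Finally, in a map with two roots, label each vertex by its distance to the first root. A vertex labeled 0 must be the origin, so this produces exactly the labeled maps with $\gamma_0=0$. The second root is a time at which the walk has height $d$. For $i=1,\dots,d$, cut the walk at the last ascent $i-1\to i$ before that time and at the first descent $i\to i-1$ after it. This gives

$$T_d=(W_0W_1\cdots W_d)^2\;z^dR_1\cdots R_d. \tag{3.5}$$

## 4. Quadrangulations with a boundary: solution

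### 4.1. The series $W_0$

Write $W_0=\sum_pF_pz^p$. We compute $F_p$ by the customary device of counting pointed maps and integrating (see e.g. Ref. [9]).

By induction on $k$, Eq. (3.1) gives $R_j\equiv R \pmod{g^k}$ for all $j\ge k$. Fix $n$ and $p$, and take $j>n+p$. Every pointed rooted map of area $n$ and perimeter $2p$ has exactly one labeling with $\gamma_0=j$. There are $\binom{2p}p$ closed walks of length $2p$ from $j$, and for each of them $Q(\gamma)\equiv R^p\pmod{g^{n+1}}$. Since the maps have $n+p+1$ vertices,

$$(n+p+1)\,[g^n]F_p=\binom{2p}p[g^n]R^p,\qquad\text{that is,}\qquad \frac{d}{dg}\big(g^{p+1}F_p\big)=\binom{2p}p(gR)^p.$$

In the variable $y=gR$ we have $g=y-3y^2$, so we only have to integrate $y^p(1-6y)\,dy$. The result is

$$F_p=\binom{2p}pR^p\left(\frac{R}{p+1}-\frac{6a}{p+2}\right)=R^p\big((1+a)C_p-aC_{p+1}\big).$$

Here $C_p=\frac1{p+1}\binom{2p}p$ is the Catalan number, and we used $R=1+3a$ and $\frac6{p+2}\binom{2p}p=2C_p+C_{p+1}$. By (2.1), $W=\sum_pC_p(zR)^p$ and $W^2=\sum_pC_{p+1}(zR)^p$. Therefore

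$$W_0=(1+a)W-aW^2=W(1-aw). \tag{4.1}$$

### 4.2. From $d$ to $d+1$

Since $W_{d+1}=1$ at $z=0$, Eq. (3.4) determines both $R_{d+1}$ and $W_{d+1}$ from $W_d$. This is the classical division algorithm for continued fractions [10]. Suppose that

$$W_d=W\,\frac{1-w\varphi_{d+1}}{1-w\varphi_d}, \tag{4.2}$$

where $\varphi_d$ and $\varphi_{d+1}$ are series in $g$ alone, without constant term. By (4.1), this holds for $d=0$ with $\varphi_0=0$ and $\varphi_1=a$. Using $z=w/(RW^2)$ and $W=1+w$, we find

$$R_{d+1}W_{d+1}=\frac1z\left(1-\frac1{W_d}\right)=RW\,\frac{1+\varphi_d-\varphi_{d+1}-w\varphi_{d+1}}{1-w\varphi_{d+1}}.$$

Setting $z=0$, hence $w=0$, gives $R_{d+1}=R(1+\varphi_d-\varphi_{d+1})$. Dividing by this factor, we see that $W_{d+1}$ is again of the form (4.2), with

$$\varphi_{d+2}=\frac{\varphi_{d+1}}{1+\varphi_d-\varphi_{d+1}},\qquad R_{d+1}=R\,\frac{\varphi_{d+1}}{\varphi_{d+2}}. \tag{4.3}$$

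So (4.2) holds for all $d$. Moreover $\varphi_d=g+O(g^2)$ for $d\ge1$, so we may divide by these series.

It remains to identify $\varphi_d$. The first relation in (4.3) reads $1+1/\varphi_{d+2}=(1+\varphi_d)/\varphi_{d+1}$. Multiplying it by $1+\varphi_{d+1}$ shows that $(1+\varphi_d)(1+1/\varphi_{d+1})$ does not depend on $d$. Its value at $d=0$ is $1+1/a$, so by (2.1)

$$(1+\varphi_d)\left(1+\frac1{\varphi_{d+1}}\right)=(1+x)\left(1+\frac1x\right). \tag{4.4}$$

This is a homographic recursion with fixed points $x$ and $1/x$. Its solution starting from 0 is $f_d$, because

$$1+f_d=(1+x)\,\frac{1-x^{d+1}}{1-x^{d+2}},\qquad 1+\frac1{f_{d+1}}=\left(1+\frac1x\right)\frac{1-x^{d+2}}{1-x^{d+1}}.$$

Thus $\varphi_d=f_d$, which proves (2.3).

Both products in (3.5) now telescope:

$$W_0\cdots W_d=W^{d+1}(1-wf_{d+1}),\qquad R_1\cdots R_d=R^d\,\frac{f_1}{f_{d+1}}.$$

With $zRW^2=w$, we obtain $T_d=W^2w^df_1(1-wf_{d+1})^2/f_{d+1}$, which is (2.5). This completes the proof for generic boundaries.

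## 5. Self-avoiding boundary

We use the substitution of Ref. [5]. Applying it directly to $G_d$ avoids the additional cutting into slices sketched there.

Splitting a map at the vertices visited several times by its contour gives a tree-like arrangement of components, each of them a single edge or a map with a self-avoiding boundary. Select one component, the *core*, and let $2q$ be its perimeter. The rest of the map consists of $2q$ arbitrary rooted maps, possibly vertex maps, attached in the $2q$ external corners of the core. Summing over these pieces replaces $z^q$ by $Z^q$, where

$$Z=zW_0^2=\frac{w(1-aw)^2}{R}. \tag{5.1}$$

This change of variable is invertible, and it turns $w$ into $\tilde w$. Taking as core the component which contains the root edge, we get $W_0=\tilde W_0$. Also $\tilde G_0=\tilde W_0-1$, since marking a vertex of a self-avoiding boundary amounts to rooting the map.

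If the origin is not on the boundary, take as core the component which contains it. The attached pieces create no shortcut, so the closest boundary vertices and their distance to the origin are the same in the core as in the whole map. This has two consequences.

First, mark any one of the $2q$ boundary edges of the core. This removes all symmetries, and the resulting object is a pointed rooted core with a list of $2q$ pieces. Dividing the weights by $2q$ restores the symmetry factors, both for the map and for the core. Hence $G_d=\tilde G_d$ for $d\ge1$.

Second, a closest corner of the whole contour selects a closest boundary vertex of the core. It also splits the piece attached there into two arbitrary rooted maps, which gives one extra factor $W_0$. Hence $W_d-W_0=W_0(\tilde W_d-\tilde W_0)$, that is,

$$\tilde W_d-\tilde W_0+1=\frac{W_d}{W_0}.$$

Substituting (2.3) and (2.4) in these relations gives (2.6) and (2.7).

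## 6. Discussion and conclusion

The nonlinear recursion (3.1) was used only to check the product (3.2) and to see that $R_j\to R$. We never had to solve it. Its solution, which is an input in Ref. [5], comes out of (4.3):

$$R_j=R\,\frac{f_j}{f_{j+1}}=R\,\frac{(1-x^j)(1-x^{j+3})}{(1-x^{j+1})(1-x^{j+2})}.$$

This is the two-point function of Ref. [4]. The simple shape of all these formulas has a single source: $W_0/W$ has degree one in $w$, and the division step does not increase the degrees of the numerator and denominator.

The product (3.2) is not new as a statement. It is what the mobile bijection [3] and the slice decomposition [6] say about generating functions, and the three walks $\pi$ also appear in the usual recursion for slices [7]. Those constructions give more, namely an explicit factorization of each map, which is valuable in probabilistic applications. For the enumeration, it is enough to check that both sides of (3.2) satisfy the linear equation (3.3).
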